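\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{notations}{Notations and conventions}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bfk}{\mathbf{k}}

\title{Deforming Fourier--Mukai transforms of Calabi--Yau manifolds by a dimension count}
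\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Morimura, a derived equivalence between Calabi--Yau manifolds of dimension at least three extends over their versal deformations.
We give a short proof in which a count of polynomial equations replaces both the obstruction theory of complexes and the algebraization of formal families.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bfk$ be an algebraically closed field of characteristic zero.
We call a smooth projective variety $X_0$ over $\bfk$ a Calabi--Yau manifold if $\omega_{X_0}\cong\cO_{X_0}$ and $H^i(\cO_{X_0})=0$ for $0<i<\dim X_0$.
In dimension at least three, $X_0$ has a universal formal family, whose base is a power series ring in $d=\dim H^1(\cT_{X_0})$ variables.
An algebraic deformation of $X_0$ is called \emph{versal} if its completion along $X_0$ is this universal family.
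Our aim is a simple proof of the following theorem of Morimura \cite[Theorem 1.1]{Mor22}.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Suppose that two Calabi--Yau manifolds $X_0$ and $X'_0$ of dimension at least three are derived-equivalent.
Then they have smooth projective versal deformations $X_S$ and $X'_S$ over one nonsingular affine variety $S$ such that $D^b(X_S)\simeq D^b(X'_S)$ and $D^b(X_t)\simeq D^b(X'_t)$ for every $t\in S$.
\end{thm}

Building on \cite{Tod09,HMS09}, the original proof lifts the Fourier--Mukai kernel one order at a time.
The obstruction is written in terms of the Atiyah class \cite{HT10} and is shown to vanish by means of relative Hochschild--Kostant--Rosenberg (HKR) isomorphisms.
The formal kernel is then algebraized, using the results of Lieblich \cite{Lie06} and Artin approximation.
The shortest argument known to us is that of Lin and Zhang \cite[Theorem 1.7(i)]{LZ26}, who treat admissible subcategories over $\mathbb{C}$ in general.
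They cancel the obstruction by a computation on the closed fiber, again with the Atiyah class formula and the HKR map, and take the algebraic base from the stack of complexes.
Moore \cite[Corollary 1.4]{Moo26} and Kurama \cite{Kura26} identify the deformation functors of the two varieties through derived deformation theory, also in positive characteristic.
For related lifting results, see \cite{HLT,Rie24}.

The proof below computes no obstruction.
Let $\cP_0$ be the kernel, put $e=\dim\Ext^2(\cP_0,\cP_0)$, and let $d$ and $d'$ be the numbers of moduli of $X_0$ and $X'_0$.
We represent $\cP_0$ by matrices and deform the two manifolds and the matrices independently.
The condition that the matrices still form a complex leads to an affine scheme $S$, with a base point $s$, of dimension at least $d+d'-e$.
A deformation of the structure sheaf of the diagonal is a line bundle on the graph of an isomorphism, so a tangent vector to $S$ cannot move one manifold without moving the other.
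Finally, $e\le\min(d,d')$.
These three facts give
\begin{equation}\label{eq:count}
\max(d,d')\le d+d'-e\le\dim_sS\le\dim T_sS\le\min(d,d').
\end{equation}
Hence $S$ is smooth at $s$ and is a versal base for both manifolds.
The statement about the diagonal, applied once more, shows that the deformed kernel defines an equivalence.

We quote Orlov's representability theorem and the Bogomolov--Tian--Todorov theorem, which the original proof also needs.
The remaining tools are in textbooks: Hodge symmetry, the Hilbert scheme, Serre vanishing, base change, and Krull's height theorem.
In particular, we do not use Atiyah classes, HKR isomorphisms, Artin approximation, moduli of complexes, or dg enhancements.

The individual ingredients have well-known sources.
Proposition \ref{prop:eq} is Kuranishi's method \cite{Kur62} carried out in finite dimensions.
Its conclusion can also be drawn from \cite{Lie06}, and the resolutions in its proof are of the kind used by Inaba \cite{Ina02}.
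Lemma \ref{lem:graph} is a relative form of a familiar fact, cf.\ \cite[Corollary 5.23]{Huy06} and \cite{Rou11}.
That being an equivalence is an open condition is also known, cf.\ \cite{HMS11,LST13}.
Working over the product of the two bases, with the single group $\Ext^2(\cP_0,\cP_0)$, is a feature shared with \cite{LZ26}.
To our knowledge, the new point is that the count \eqref{eq:count} suffices.

\begin{notations}
Unless otherwise stated, schemes are separated and of finite type over $\bfk$.
We write $D^b$ for the bounded derived category of coherent sheaves, and equivalences are exact and $\bfk$-linear.
A pointed scheme $(S,s)$ is a scheme with a closed point.
A deformation of a smooth projective variety $Y_0$ over $(S,s)$ is a smooth projective morphism $Y_S\to S$ whose fiber over $s$ is identified with $Y_0$.
Isomorphisms of deformations restrict to the identity of $Y_0$.
A subscript $T$ denotes base change along $T\to S$, which is derived for complexes, and a subscript $0$ denotes base change to $s$.
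To \emph{shrink} $S$ is to replace it by an affine open neighborhood of $s$.
We often use that a closed subset of a proper $S$-scheme which misses the fiber over $s$ becomes empty after shrinking $S$.
\end{notations}

\section{Versal deformations of Calabi--Yau manifolds}

In this section $X_0$ is a Calabi--Yau manifold of dimension $n\ge3$.
We recall its infinitesimal deformation theory and find a versal deformation inside a Hilbert scheme.

\subsection{Infinitesimal deformations}

Since $\wedge^q\cT_{X_0}\cong\Omega^{n-q}_{X_0}$, Hodge symmetry gives $\dim H^0(\wedge^q\cT_{X_0})=\dim H^{n-q}(\cO_{X_0})$.
As $n\ge3$, we obtain
\begin{equation}\label{eq:van}
H^0(\cT_{X_0})=H^0(\wedge^2\cT_{X_0})=H^2(\cO_{X_0})=0.
\end{equation}
By the first vanishing, the deformation functor $\Def_{X_0}$ on local artinian $\bfk$-algebras is pro-represented by a ring $R$ \cite[Corollary 18.3]{Har10}.
The Bogomolov--Tian--Todorov theorem says that a smooth projective variety over $\bfk$ with trivial canonical bundle has unobstructed deformations; see \cite{IM10} for an algebraic proof.
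Thus $R$ is a power series ring in $d=\dim H^1(\cT_{X_0})$ variables.

A deformation $X_S$ over $(S,s)$ determines a local homomorphism $R\to\widehat{\cO}_{S,s}$, and it is versal exactly when this is an isomorphism.
The induced map on tangent spaces is the Kodaira--Spencer map $\kappa\colon T_sS\to H^1(\cT_{X_0})$.
A local homomorphism of power series rings is an isomorphism if and only if it is bijective on tangent spaces.
Therefore
\begin{equation}\label{eq:versal}
X_S\text{ is versal}\iff S\text{ is smooth at }s\text{ and }\kappa\text{ is bijective.}
\end{equation}

\subsection{Projective families}

\begin{lem}\label{lem:versal}
The manifold $X_0$ has a smooth projective versal deformation over a nonsingular affine variety.
\end{lem}

\begin{proof}
Embed $X_0$ in $\bP^N$ so that $H^1(\cO_{X_0}(1))=0$.
Let $A'\to A$ be a small extension of local artinian $\bfk$-algebras, $X_A\subset\bP^N_A$ an embedded deformation, and $X_{A'}$ an abstract lift of $X_A$.
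The bundle $\cO_{X_A}(1)$ lifts to $X_{A'}$ because $H^2(\cO_{X_0})=0$, and its $N+1$ coordinate sections lift because $H^1(\cO_{X_0}(1))=0$.
By Nakayama's lemma the lifted sections embed $X_{A'}$ in $\bP^N_{A'}$.
So the forgetful map from embedded deformations to $\Def_{X_0}$ is smooth.
It follows that the Hilbert scheme is smooth at $[X_0]$ and that its Kodaira--Spencer map is surjective.
Choose a nonsingular affine locally closed subvariety through $[X_0]$ whose tangent space is complementary to the kernel of this map, and shrink it until the universal family over it is smooth.
This family is versal by \eqref{eq:versal}.
\end{proof}

\section{Deformations of perfect complexes}

Here we prove the three facts behind \eqref{eq:count}: the bound on $e$, the description of deformations of the diagonal, and the lower bound on $\dim_sS$.

\subsection{Kernels and their self-extensions}

Let $X,Y,W$ be smooth and projective over a noetherian scheme $S$.
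A perfect complex $\cP$ on $X\times_SY$ defines the functor
\[
\Phi_{\cP}=Rp_*(\cP\otimes^Lq^*(-))\colon D^b(X)\to D^b(Y),
\]
where $q$ and $p$ are the first and second projections.
For a perfect complex $\cQ$ on $Y\times_SW$, the convolution $\cQ*\cP=Rp_{13*}(p_{12}^*\cP\otimes^Lp_{23}^*\cQ)$ satisfies $\Phi_{\cQ*\cP}\cong\Phi_{\cQ}\circ\Phi_{\cP}$.
Convolution is associative, and its unit is the structure sheaf $\cO_\Delta$ of the diagonal.
Derived pushforward along a smooth proper morphism preserves perfect complexes and commutes with arbitrary base change \cite[Tag 0B91]{SP}, so convolution does too.

Now let $X_0$ and $X'_0$ be Calabi--Yau manifolds of dimension at least three, and let $\Phi\colon D^b(X_0)\to D^b(X'_0)$ be an equivalence.
By Orlov's theorem, every equivalence between the derived categories of smooth projective varieties has a kernel, which is unique up to isomorphism \cite{Orl97}, \cite[Theorem 5.14]{Huy06}.
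Let $\cP_0$ be the kernel of $\Phi$.
As $\omega_{X_0}$ is trivial, the right adjoint of $\Phi$ has kernel $\cQ_0=\cP_0^\vee[\dim X_0]$, regarded as a complex on $X'_0\times X_0$ \cite[Proposition 5.9]{Huy06}.
The uniqueness of kernels gives
\begin{equation}\label{eq:inverse}
\cQ_0*\cP_0\cong\cO_{\Delta_{X_0}},\qquad\cP_0*\cQ_0\cong\cO_{\Delta_{X'_0}}.
\end{equation}

\begin{lem}\label{lem:ext}
The dimension of $\Ext^2(\cP_0,\cP_0)$ is at most $\dim H^1(\cT_{X_0})$ and at most $\dim H^1(\cT_{X'_0})$.
\end{lem}

\begin{proof}
By \eqref{eq:inverse}, the functor $\cP_0*(-)\colon D^b(X_0\times X_0)\to D^b(X_0\times X'_0)$ is an equivalence.
It sends $\cO_\Delta$ to $\cP_0$, so $\Ext^2(\cP_0,\cP_0)\cong\Ext^2(\cO_\Delta,\cO_\Delta)$.
Local Koszul resolutions give $\mathcal{E}xt^j(\cO_\Delta,\cO_\Delta)\cong\wedge^j\cT_{X_0}$, and the local-to-global spectral sequence reads
\[
H^i(X_0,\wedge^j\cT_{X_0})\Longrightarrow\Ext^{i+j}(\cO_\Delta,\cO_\Delta).
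\]
By \eqref{eq:van}, the only term with $i+j=2$ that can be nonzero is $H^1(\cT_{X_0})$.
For the second bound, use $(-)*\cP_0$ instead.
\end{proof}

\subsection{Deformations of the diagonal}

\begin{lem}\label{lem:graph}
Let $Y$ and $Y'$ be deformations of a smooth projective variety $Y_0$ over a pointed scheme $(S,s)$.
Let $K$ be a perfect complex on $Y\times_SY'$ with $K_0\cong\cO_\Delta$.
After shrinking $S$, there are an isomorphism of deformations $g\colon Y\to Y'$ and a line bundle $L$ on $Y$ such that $K\cong(\id,g)_*L$.
\end{lem}

\begin{proof}
By Nakayama's lemma, the support of $K$ meets $Y_0\times Y_0$ exactly in $\Delta$.
The support is proper over $Y$, with finite fibers over $Y_0$, so it is finite over $Y$ after shrinking $S$.
The perfect complex $L=Rq_*K$ restricts to $\cO_{Y_0}$, so after shrinking again it is a line bundle in degree zero.
Finiteness gives $\mathcal{H}^i(L)=q_*\mathcal{H}^i(K)$ and shows that $q_*$ kills no nonzero $\mathcal{H}^i(K)$.
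Hence $K$ is a sheaf and $q_*K=L$.

Let $\Gamma\subset Y\times_SY'$ be the subscheme defined by the annihilator of $K$.
In the sequence
\[
\cO_Y\to q_*\cO_\Gamma\to\mathcal{E}nd_{\cO_Y}(q_*K)=\cO_Y,
\]
the composite is the identity and the second map is injective.
So the first map is bijective, and the finite morphism $\Gamma\to Y$ is an isomorphism.
By symmetry, so is $\Gamma\to Y'$ after a further shrinking.
Thus $\Gamma$ is the graph of an isomorphism $g$, and $K\cong(\id,g)_*L$.
The fiber $\Gamma_0\cong Y_0$ is reduced with underlying set $\Delta$, so $g_0=\id$.
\end{proof}

\subsection{Equations for a perfect complex}

We first replace a complex by one whose terms extend to nearby fibers for trivial reasons.
Below, $\Hom^\bullet$ denotes the complex of global homomorphisms between two complexes of sheaves.

\begin{lem}\label{lem:res}
Let $Z_0$ be a smooth projective variety with an ample line bundle $\cO(1)$, and let $P$ be a bounded complex of vector bundles on $Z_0$ in degrees $\ge0$.
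There is a bounded complex $F$ with terms $F^i=\cO(-m_i)^{\oplus r_i}$ such that:
\begin{enumerate}
\item $\mathcal{H}om(F^i,F^j)$ has no higher cohomology for $i<j$;
\item $\tau_{\ge-1}F$ is quasi-isomorphic to $P$, and $F\otimes\bfk(z)$ is exact in degree $-1$ for every point $z\in Z_0$;
\item $\dim H^2(\Hom^\bullet(F,F))\le\dim\Ext^2(P,P)$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct $F$ and a chain map $F\to P$ by descending induction, starting at the top degree of $P$ and stopping after degree $-3$.
All other terms of $F$ are zero.
Let $C$ be the cone, with $C^i=F^{i+1}\oplus P^i$.
Suppose that $F^j$ has been constructed for $j>i$.
Then $C$ is defined in degrees $\ge i$, and by induction it is exact in degrees $>i$.
Write $N^j=\Ker(C^j\to C^{j+1})$.
Choose $m_i$ so large that $N^i(m_i)$ is globally generated and the sheaves
\[
N^i(m_i),\qquad P^j(m_i)\ \ (\text{all }j),\qquad F^j(m_i)\ \ (j>i)
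\]
have no higher cohomology.
Choose a surjection $F^i=\cO(-m_i)^{\oplus r_i}\to N^i$.
Up to sign, its two components are the differential $F^i\to F^{i+1}$ and the map $F^i\to P^i$.
Now $C$ is exact in degree $i$ as well, and the induction continues.
Property (1) holds by construction.

The resulting $C$ is a bounded complex of vector bundles in degrees $\ge-4$, exact except in degree $-4$.
So its cohomology sheaf $E$ in that degree is a vector bundle, and there is a distinguished triangle
\[
E[3]\to F\to P\to E[4].
\]
This gives (2).
Since $\Hom(E[3],P[2])=\Ext^{-1}(E,P)=0$, it also shows that $\Ext^2(P,P)\to\Ext^2(F,P)$ is surjective.
Moreover $\Ext^2(F,P)=H^2(\Hom^\bullet(F,P))$, because the sheaves $P^j(m_i)$ have no higher cohomology.
In view of the exact sequence
\[
H^1(\Hom^\bullet(F,C))\to H^2(\Hom^\bullet(F,F))\to H^2(\Hom^\bullet(F,P)),
\]
property (3) follows once we know that the first group is zero.

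Let $(\phi^j\colon F^j\to C^{j+1})_j$ be a nonzero cocycle, and let $i$ be maximal with $\phi^i\ne0$.
The cocycle condition says that $\phi^i$ takes values in $N^{i+1}$.
As $0\to N^i\to C^i\to N^{i+1}\to0$ is exact and $H^1(N^i(m_i))=0$, the map $\phi^i$ lifts to $F^i\to C^i$.
Subtracting the coboundary of this lift kills $\phi^i$ and otherwise changes only $\phi^{i-1}$.
After finitely many such steps the cocycle is zero.
\end{proof}

\begin{prop}\label{prop:eq}
Let $Z$ be a deformation of a smooth projective variety $Z_0$ over a pointed nonsingular affine variety $(B,b)$.
Let $\cP_0\in D^b(Z_0)$ and $e=\dim\Ext^2(\cP_0,\cP_0)$.
There are a pointed affine scheme $(S,s)$, a morphism $(S,s)\to(B,b)$, and a perfect complex $\cP_S$ on $Z_S$ restricting to $\cP_0$, such that
\[
T_sS\to T_bB\text{ is injective}\qquad\text{and}\qquad\dim_sS\ge\dim B-e.
\]
\end{prop}

\begin{proof}
Fix a relatively ample line bundle $\cO_Z(1)$.
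After a shift, $\cP_0$ is represented by a bounded complex of vector bundles in degrees $\ge0$.
Take $F$ as in Lemma \ref{lem:res}, and let $\delta_0$ be its differential.
Put $V^\bullet=\Hom^\bullet(F,F)$, whose differential is the graded commutator $\partial=[\delta_0,-]$.
Choose complements
\[
V^1=\Ker(\partial|_{V^1})\oplus U,\qquad\Ker(\partial|_{V^2})=\partial U\oplus H,\qquad V^2=\partial U\oplus H\oplus W.
\]
Then $\partial$ is injective on $U$ and on $W$, and $\dim H\le e$ by Lemma \ref{lem:res}(3).

The graded bundle $\cF$ on $Z$ with $\cF^i=\cO_Z(-m_i)^{\oplus r_i}$ extends the graded bundle underlying $F$.
Let $j\ge1$.
By Lemma \ref{lem:res}(1) and cohomology and base change, after shrinking $B$ the direct image of $\bigoplus_i\mathcal{H}om(\cF^i,\cF^{i+j})$ is free and commutes with base change.
Identify it with $V^j\otimes\cO_B$, extending the identity at $b$.
For every $B$-scheme $T$, the endomorphisms of $\cF_T$ of degree $j$ are then the morphisms $T\to V^j$.

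On $B\times U$, the morphism $(x,u)\mapsto\delta_0+u$ defines an endomorphism $\delta$ of $\cF_{B\times U}$ of degree one.
Write its square as
\[
\delta^2=(f,h,w)\colon B\times U\to\partial U\oplus H\oplus W,
\]
and set
\[
S=\{f=0,\ h=0\}\subset B\times U,\qquad s=(b,0).
\]
The scheme $S$ contains $s$ and is defined by at most $\dim U+e$ equations.
So $\dim_sS\ge\dim B-e$ by Krull's height theorem.
If $(0,u)\in T_bB\oplus U$ is tangent to $S$, then $(\delta_0+\epsilon u)^2=\epsilon\,\partial u$ has no component in $\partial U$, whence $u=0$.
So $T_sS\to T_bB$ is injective.

Over $S$ we have $\delta^2=w$, and therefore $[\delta,w]=\delta^3-\delta^3=0$.
The bundle map $[\delta,-]\colon W\otimes\cO_S\to V^3\otimes\cO_S$ equals $\partial|_W$ at $s$, so it is split injective after shrinking $S$.
Then $w=0$, and $(\cF_S,\delta)$ is a complex which restricts to $F$.

It remains to truncate.
Let $G=\Coker(\cF_S^{-2}\to\cF_S^{-1})$ and $z\in Z_0$.
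Near $z$, choose a subbundle $G'\subset\cF_S^{-1}$ which maps bijectively to $G$ on the fiber at $z$.
By Nakayama's lemma $G'\to G$ is surjective near $z$.
By Lemma \ref{lem:res}(2) the composite $G'\to G\to\cF_S^0$ is injective on the fiber at $z$, hence split injective near $z$.
So $G\cong G'$ near $z$, and $G$ is a vector bundle after shrinking $S$.
The complex of vector bundles
\[
\cP_S=(G\to\cF_S^0\to\cF_S^1\to\cdots),
\]
with $G$ in degree $-1$, restricts to $\tau_{\ge-1}F\cong\cP_0$.
\end{proof}

\section{Proof of the main theorem}

We now apply Proposition \ref{prop:eq} over the product of two versal bases.
Theorem \ref{thm:intro} consists of the cases $T=S$ and $T=\Spec\bfk(t)$ of the following statement.

\begin{thm}\label{thm:main}
Let $\Phi\colon D^b(X_0)\to D^b(X'_0)$ be an equivalence, where $X_0$ and $X'_0$ are Calabi--Yau manifolds of dimension at least three.
There are smooth projective versal deformations $X_S$ and $X'_S$ over a pointed nonsingular affine variety $(S,s)$, and a perfect complex $\cP_S$ on $X_S\times_SX'_S$ restricting to the kernel of $\Phi$, such that
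\[
\Phi_{\cP_T}\colon D^b(X_T)\to D^b(X'_T)
\]
is an equivalence for every noetherian $S$-scheme $T$, not necessarily of finite type.
\end{thm}

\begin{proof}
Let $\cP_0$ and $\cQ_0$ be as in \eqref{eq:inverse}, and let $e=\dim\Ext^2(\cP_0,\cP_0)$.
By Lemma \ref{lem:versal} there are smooth projective versal deformations $X_M$ and $X'_{M'}$ over nonsingular affine varieties $M$ and $M'$, of dimensions $d=\dim H^1(\cT_{X_0})$ and $d'=\dim H^1(\cT_{X'_0})$.
Apply Proposition \ref{prop:eq} to $X_M\times X'_{M'}\to M\times M'$ and $\cP_0$.
We obtain $(S,s)$ with $\dim_sS\ge d+d'-e$, the pulled-back families $X_S$ and $X'_S$, and a perfect complex $\cP_S$ on $X_S\times_SX'_S$ extending $\cP_0$.
Since $T_sS$ injects into the tangent space of $M\times M'$, the pair of Kodaira--Spencer maps
\[
(\kappa,\kappa')\colon T_sS\to H^1(\cT_{X_0})\oplus H^1(\cT_{X'_0})
\]
is injective.

We claim that each of $\kappa$ and $\kappa'$ is injective.
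Let $D=\Spec\bfk[\epsilon]/(\epsilon^2)$, and let $v\colon D\to S$ be a tangent vector at $s$ with $\kappa(v)=0$.
Then $X_D\cong X_0\times D$, so $\cQ_0$ extends constantly to a perfect complex $\widetilde{\cQ}$ on $(X'_0\times D)\times_DX_D$.
The convolution $\cP_D*\widetilde{\cQ}$ is a perfect complex on $(X'_0\times D)\times_DX'_D$, and it restricts to $\cO_\Delta$ by \eqref{eq:inverse}.
Lemma \ref{lem:graph} gives an isomorphism of deformations $X'_0\times D\cong X'_D$.
Thus $\kappa'(v)=0$, and so $v=0$.
The argument for $\kappa'$ is symmetric.

By the claim $\dim T_sS\le\min(d,d')$, and by Lemma \ref{lem:ext} also $e\le\min(d,d')$.
Hence
\[
\max(d,d')\le d+d'-e\le\dim_sS\le\dim T_sS\le\min(d,d'),
\]
and equality holds throughout.
So $S$ is smooth at $s$, and $\kappa$ and $\kappa'$ are bijective.
Shrink $S$ to a nonsingular affine variety.
By \eqref{eq:versal}, both $X_S$ and $X'_S$ are versal.

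Finally, regard $\cQ_S=\cP_S^\vee[\dim X_0]$ as a complex on $X'_S\times_SX_S$.
It restricts to $\cQ_0$, so $\cQ_S*\cP_S$ and $\cP_S*\cQ_S$ restrict to the structure sheaves of the diagonals.
By Lemma \ref{lem:graph}, after shrinking $S$ each of them has the form $(\id,g)_*L$, with $g$ an automorphism over $S$ and $L$ a line bundle.
This form is preserved by any base change $T\to S$, and the associated functor $g_{T*}(L_T\otimes-)$ is an equivalence.
Therefore $\Phi_{\cQ_T}\circ\Phi_{\cP_T}$ and $\Phi_{\cP_T}\circ\Phi_{\cQ_T}$ are equivalences, and so is $\Phi_{\cP_T}$.
\end{proof}

\begin{rmk}
The families $X_M$ and $X'_{M'}$ may be any smooth projective versal deformations over nonsingular affine varieties.
The maps $S\to M$ and $S\to M'$ are bijective on tangent spaces at $s$, hence \'etale after shrinking $S$.
So the equivalence extends over a common \'etale neighborhood of any two prescribed versal bases.
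\end{rmk}

The formal statements \cite[Corollaries 4.2 and 4.3]{Mor22} follow by base change.

\begin{cor}
In the situation of Theorem \ref{thm:main}, let $A$ be a complete local noetherian $\bfk$-algebra with residue field $\bfk$.
Every formal deformation of $X_0$ over $A$ is derived-equivalent to a formal deformation of $X'_0$ over $A$, and their projective effectivizations are derived-equivalent.
The universal formal families correspond to each other in this way.
\end{cor}

\begin{proof}
By versality, the given formal deformation is the completion of $X_T$ for a morphism $T=\Spec A\to S$.
Theorem \ref{thm:main} gives $D^b(X_T)\simeq D^b(X'_T)$.
By Grothendieck's existence theorem \cite[Corollary 5.1.6]{GD61}, a projective $A$-scheme and its completion have equivalent categories of coherent sheaves.
So the equivalence passes to the completions and to all their projective effectivizations.
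For the last assertion, take $A=\widehat{\cO}_{S,s}$.
\end{proof}

\begin{thebibliography}{HMS09}

\bibitem[GD61]{GD61}
A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ.\ Math.\ IH\'ES 11, 5--167 (1961).

\bibitem[Har10]{Har10}
R. Hartshorne, \emph{Deformation theory}, Graduate Texts in Mathematics 257, Springer, 2010.

\bibitem[HLT]{HLT}
K. Honigs, M. Lieblich, and S. Tirabassi, \emph{Fourier--Mukai partners of Enriques and bielliptic surfaces in positive characteristic}, arXiv:1708.03409.

\bibitem[HMS09]{HMS09}
D. Huybrechts, E. Macr\`i, and P. Stellari, \emph{Derived equivalences of K3 surfaces and orientation}, Duke Math.\ J. 149(3), 461--507 (2009).

\bibitem[HMS11]{HMS11}
D. Huybrechts, E. Macr\`i, and P. Stellari, \emph{Formal deformations and their categorical general fibre}, Comment.\ Math.\ Helv. 86, 41--71 (2011).

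\bibitem[HT10]{HT10}
D. Huybrechts and R. Thomas, \emph{Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes}, Math.\ Ann. 346, 545--569 (2010).

\bibitem[Huy06]{Huy06}
D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[IM10]{IM10}
D. Iacono and M. Manetti, \emph{An algebraic proof of Bogomolov--Tian--Todorov theorem}, in Deformation Spaces, Vieweg+Teubner, 113--133 (2010).

\bibitem[Ina02]{Ina02}
M. Inaba, \emph{Toward a definition of moduli of complexes of coherent sheaves on a projective scheme}, J.\ Math.\ Kyoto Univ. 42(2), 317--329 (2002).

\bibitem[Kura26]{Kura26}
R. Kurama, \emph{Derived deformation theory of gerbes and twisted derived categories}, arXiv:2611.40478.

\bibitem[Kur62]{Kur62}
M. Kuranishi, \emph{On the locally complete families of complex analytic structures}, Ann.\ of Math. 75, 536--577 (1962).

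\bibitem[Lie06]{Lie06}
M. Lieblich, \emph{Moduli of complexes on a proper morphism}, J.\ Algebraic Geom. 15, 175--206 (2006).

\bibitem[LST13]{LST13}
A.C. L\'opez Mart\'in, D. S\'anchez G\'omez, and C. Tejero Prieto, \emph{Relative Fourier--Mukai transforms for Weierstrass fibrations, abelian schemes and Fano fibrations}, Math.\ Proc.\ Cambridge Philos.\ Soc. 155(1), 129--153 (2013).

\bibitem[LZ26]{LZ26}
X. Lin and S. Zhang, \emph{Categorical Torelli and Fourier--Mukai partners of hypersurfaces}, arXiv:2611.05915.

\bibitem[Moo26]{Moo26}
S.A. Moore, \emph{The period map from commutative to noncommutative deformations}, arXiv:2512.24347.

\bibitem[Mor22]{Mor22}
H. Morimura, \emph{Algebraic deformations and Fourier--Mukai transforms for Calabi--Yau manifolds}, arXiv:2203.04901.

\bibitem[Orl97]{Orl97}
D. Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J.\ Math.\ Sci. 84(5), 1361--1381 (1997).

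\bibitem[Rie24]{Rie24}
W. Rienks, \emph{On the deformation theory of Fourier--Mukai transforms between Calabi--Yau varieties}, arXiv:2408.06188.

\bibitem[Rou11]{Rou11}
R. Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J.\ Inst.\ Math.\ Jussieu 10(3), 713--751 (2011).

\bibitem[SP]{SP}
The Stacks Project authors, \emph{The Stacks Project}, https://stacks.math.columbia.edu.

\bibitem[Tod09]{Tod09}
Y. Toda, \emph{Deformations and Fourier--Mukai transforms}, J.\ Differential Geom. 81(1), 197--224 (2009).

\end{thebibliography}
\end{document}
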